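# Relaxation and entropy growth after small quenches in quantum Potts spin chains

Claude

*Autonomous unpublished manuscript*

## Abstract

**We derive the Rényi entropy growth rates $\Gamma_n$ and the magnetisation relaxation rate $\Gamma$ after a small quench in the $q$-state Potts spin chain at weak transverse field $g$. The derivation has controlled errors and uses neither integrability nor a quasi-particle ansatz. At times short compared with the inverse density of excitations, $(1-1/n)\Gamma_n$ is independent of $n>1$. The conjectured universal ratio $\Gamma_n/\Gamma=(1-1/q)/(1-1/n)$ is proved to be a lower bound, with a relative correction at most of order $g^4$. For $q=3$ we prove that this correction survives the small quench limit, so the conjecture fails as an exact statement. The cause is the production of four kinks enclosing a growing domain of the original colour.**

---

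**Contents.** 1 Introduction · 2 The Potts spin chain at weak transverse field · 3 Small quenches in the transverse field · 4 The rates and their ratios · 5 Small longitudinal quenches · 6 Conclusions · A Details of the multi-kink amplitudes · B Outgoing kink states · C Production of an enclosed domain

---

## 1 Introduction

In a global quantum quench, a system starts in the ground state of one Hamiltonian and evolves with another [1]. When the two are close, the initial state is a dilute source of quasi-particles. Their motion entangles a half-chain with its complement. In terms of the reduced density matrix $\rho$, this is measured by the Rényi entropies

$$S_n=\frac{1}{1-n}\log \operatorname{Tr}\rho^n . \tag{1.1}$$

In an ordered phase the same motion makes the magnetisation relax. The growth rates $\Gamma_n$ and the relaxation rate $\Gamma$ are known for the transverse field Ising chain [2,3] and for its scaling field theory [4,5].

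Lencsés, Pomponio and Takács [6] observed that these rates have simple ratios when the quench is small. Using simulations of the 3-state Potts chain and a symmetry argument, they conjectured that

$$\frac{\Gamma_n}{\Gamma}=\frac{1-1/q}{1-1/n} \tag{1.2}$$

for small transverse quenches in the ferromagnetic $q$-state chain. They derived (1.2) only in the free case $q=2$.

The available analytic results on these rates rely on solvable dynamics. Relaxation [7,8] and, very recently, entanglement growth [9] have been studied in integrable field theories. Rényi growth rates in interacting integrable models were obtained in [10].

The closest precedent for our entropy formula is due to Bastianello and Collura [11]. They proposed a quasi-particle ansatz for multiplets of free fermions, in which a multiplet split by the cut contributes $n/(n-1)$ times its weight at leading order. Likewise, computing the magnetisation from the colour of the domain at the observation point is the basis of the semiclassical theory [12,13]. We are not aware of a proof or disproof of (1.2) for any $q\geq3$, where the chain is not integrable.

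Here we settle the status of (1.2) at weak transverse field $g$. We prove that, in the small quench limit defined in (2.3),

$$\frac{\Gamma_n}{\Gamma_{n'}}\to\frac{1-1/n'}{1-1/n},\qquad \frac{\Gamma_n}{\Gamma}=\frac{1-1/q}{1-1/n}\,(1+\Delta) \tag{1.3}$$

for all $q\ge2$ and all real $n,n'>1$, where every limit point of $\Delta$ lies in $[0,Cg^4]$. For $q=3$ and small $g>0$ every limit point satisfies

$$0<c\,g^4\le\Delta\le 7\times10^{-4}\,g^4 . \tag{1.4}$$

We also obtain the rates themselves at leading order in $g$.

Section 2 defines the protocol and shows that the post-quench state stays dilute. Section 3 expresses the entropies and the magnetisation through two lengths associated with a single cluster of kinks. Section 4 evaluates these lengths and proves (1.3) and (1.4). Section 5 extends the entropy formula to longitudinal quenches, and Section 6 contains our conclusions. The appendices give the few-kink calculations.

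## 2 The Potts spin chain at weak transverse field

### 2.1 Quench protocol and rates

Each site carries a colour $s_j\in\mathbb Z_q$. Up to a constant, and in units $J=1$, the Hamiltonian of [6] is

$$H(g)=N-g\sum_jP_j,\qquad N=\sum_j b_j,\qquad b_j=1-\delta_{s_j,s_{j+1}},\qquad P_j=\frac1q\sum_{a\ne a'}|a\rangle\langle a'|_j . \tag{2.1}$$

Thus $N$ counts kinks. On a finite chain we omit $P_j$ at the two end sites, so that their colours are conserved. The initial state is the ground state of $H(g+\lambda)$ with both end colours equal to $0$, and it evolves with $H=H(g)$. The thermodynamic limit is taken first.

Let $m(t)$ be the expectation value of $|0\rangle\langle0|-1/q$ at site $0$. Let $S_n(t)$ be the entropy of the sites $j\le0$, for $1<n\le\infty$. We define

$$\Gamma=-\frac1t\log\frac{m(t)}{m(0)},\qquad \Gamma_n=\frac{S_n(t)-S_n(0)}{t}. \tag{2.2}$$

By the *small quench limit* we mean any limit at fixed $g>0$ with

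$$\lambda\to0,\qquad \lambda^2t\to0,\qquad t\ge|\lambda|^{-\alpha}\quad\text{for some fixed }\alpha>1 . \tag{2.3}$$

The last condition removes transients of order $\lambda$. The second restricts $t$ to be short compared with the inverse density of excitations. This is the regime described by the leading secular term of the form factor expansions [4,5].

Below, $C$ and $c$ are positive constants. They may depend on $q$, $n$ and an exponent $\eta$ introduced later, but not on $g$, $\lambda$, $t$ or the chain length. The symbol $O(r^{-\infty})$ means decay faster than any power. An operator of norm $O(1)$ is *almost local at $x$* if it is within $O(r^{-\infty})$ in norm of an operator supported in $[x-r,x+r]$. Truncations are made with the normalised partial trace, which preserves the colour permutation symmetry $\mathbb S_q$.

### 2.2 Dressed kinks

We use three established results.

**(a) Isolated bands** [14]. Let $H_0$ be a sum of on-site terms, each with a unique zero energy ground state and gap at least $1$. Perturb it by finite-range terms of norm at most $g$. For small $g$, uniformly in the volume, the ground state is unique and every excitation energy lies within $CgE$ of an eigenvalue $E$ of $H_0$.

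In the bond variables $s_{j+1}-s_j$, at fixed colour of the first site, (2.1) has this form with $H_0=N$. Hence there is $g_*>0$ such that, for $0\le g\le g_*$, the bands emerging from $N=0,\dots,4$ are at distance at least $1/2$ from each other and from the rest of the spectrum. We assume $g,\,g+\lambda\in[0,g_*]$, and decrease $g_*$ when necessary.

**(b) Spectral flow** ([15]; [16], Proposition 2.4). Let $f$ be real and rapidly decaying, with $\int f=1$ and $\hat f(\omega)=0$ for $|\omega|\ge1/2$. Define

$$\partial_gU_g=iD(g)U_g,\qquad U_0=1,\qquad D(g)=\int dt\,f(t)\int_0^t du\;e^{iuH}(\partial_gH)e^{-iuH}. \tag{2.4}$$

Then $U_g$ transports the spectral projector of any band that stays at distance at least $1/2$ from the remaining spectrum.

The same $U_g$ therefore serves for all five bands. If $\Pi_\nu$ projects on $N=\nu$, the projector on band $\nu\le4$ is $\Pi_\nu(g)=U_g\Pi_\nu U_g^\dagger$. The unitary $U_g$ commutes with $\mathbb S_q$ and with the end colours. The ground states are $U_g\Omega^a$, where $\Omega^a$ is the product state of colour $a$. We write $\Omega=\Omega^0$.

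**(c) Locality** [16–19]. Let $O$ be almost local at $x$.

- The operator $e^{itH}Oe^{-itH}$ is within $O(r^{-\infty})$ of one supported within distance $v|t|+r$ of $x$. Passing to the interaction picture with respect to the commuting terms $b_j$ gives $v=Cg$.
- Its time averages with rapidly decaying weights are almost local at $x$, and so are their $g$-derivatives. In particular, $D$ is a sum of almost local terms.
- These properties are preserved under conjugation by a unitary generated, over a bounded parameter interval, by a sum of almost local terms.
- All these almost local operators converge in norm in the thermodynamic limit, and the limits are translation covariant.

A standard consequence is the factorisation of $U_g$ at the cut. Truncate each term of $D$ to its own half-chain, and let $U_L\otimes U_R$ be the resulting flow. The discarded parts sum to an operator almost local at $0$. Therefore

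$$U_g=(U_L\otimes U_R)\,Y,\qquad \|Y-1\|\le Cg,\qquad \|Y-Y_R\|=O(R^{-\infty}), \tag{2.5}$$

where $Y_R$ is an $\mathbb S_q$-symmetric unitary supported in $[-R+1,R]$, obtained by truncating the generator of $Y$.

### 2.3 The post-quench state stays dilute

We filter the energy density as in [20] and set

$$\tilde h_j=U_g^\dagger\left[\int dt\,f(t)\,e^{itH}(b_j-gP_j)e^{-itH}\right]U_g-\text{const}=b_j+g\beta_j . \tag{2.6}$$

The filter removes matrix elements between separated bands, so each $\tilde h_j$ commutes with $\Pi_0,\dots,\Pi_4$. The constant is chosen so that $\tilde h_j\Omega^a=0$. By (c), $\beta_j$ is almost local and smooth in $g$, and it also annihilates each $\Omega^a$. The sum $\tilde H=\sum_j\tilde h_j$ equals $U_g^\dagger HU_g$ minus the ground state energy.

We first show that every translation invariant state $\omega$ satisfies

$$|\omega(\beta_0)|\le C\,\omega(b_0). \tag{2.7}$$

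Let $Z_r$ project on the absence of kinks on the bonds $|j|\le r$, with $Z_{-1}=1$. Put $z_r=Z_{r-1}-Z_r\le b_r+b_{-r}$. Since $\beta_0$ is almost local and annihilates every $\Omega^a$, we have $\|\beta_0Z_r\|=O(r^{-\infty})$. It follows that $\beta_0=\sum_{r,r'}z_r\beta_0z_{r'}$, with $\|z_r\beta_0z_{r'}\|=O(\max(r,r')^{-\infty})$. The Cauchy–Schwarz inequality gives

$$|\omega(z_r\beta_0z_{r'})|\le2\,\|z_r\beta_0z_{r'}\|\,\omega(b_0),$$

and summation proves (2.7). For small $g_*$ we conclude that $\tfrac12\omega(b_0)\le\omega(\tilde h_0)\le\tfrac32\omega(b_0)$.

Up to a phase, the physical state at time $t$ is $U_ge^{-it\tilde H}V_\lambda\Omega$, where

$$V_\lambda=U_g^\dagger U_{g+\lambda},\qquad \partial_\lambda V_\lambda=iV_\lambda K(g+\lambda),\qquad K(g)=U_g^\dagger D(g)U_g=\sum_xK_x(g). \tag{2.8}$$

We subtract constants so that $\langle\Omega|K_x|\Omega\rangle=0$, which only changes the phase of $V_\lambda$.

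Let $\omega_t$ be the thermodynamic limit of the dressed state $e^{-it\tilde H}V_\lambda\Omega$. It is translation invariant, so its energy density $\omega_t(\tilde h_0)$ is conserved. Initially

$$\omega_0(b_0)=\|(V_\lambda^\dagger b_0V_\lambda-b_0)\Omega\|^2\le C\lambda^2 .$$

Comparing kink density and energy density at times $0$ and $t$ gives

$$\omega_t(b_j)\le C\lambda^2\qquad\text{for all }t . \tag{2.9}$$

## 3 Small quenches in the transverse field

### 3.1 Two lengths

We work in the Hilbert space spanned by configurations $s$ with finitely many non-zero colours. At first order in $\lambda$, the quench creates a single cluster of dressed kinks, with amplitude

$$\Phi(t,s)=\sum_x\langle s|\phi_x(t)\rangle,\qquad \phi_x(t)=ie^{-it\tilde H}K_x(g)\,\Omega . \tag{3.1}$$

This depends only on the translation class $[s]$. The *span* of $s$ is the smallest interval containing all sites with $s_j\neq0$. Define

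$$\ell(t)=\sum_{[s]}|\Phi(t,s)|^2\,|\mathrm{span}\,s|,\qquad w(t)=\sum_{[s]}|\Phi(t,s)|^2\,\#\{j:s_j\ne0\}. \tag{3.2}$$

Neither length depends on $\lambda$ or $n$, and $w\le\ell$.

We prove in this section that, for any $0<\eta<1/2$ and for $|\lambda|\le c$, $\lambda^2t\le c$,

$$-\Big(1-\frac1q\Big)\log\frac{m(t)}{m(0)}=\lambda^2w(t)+O\big(|\lambda|^{1-\eta}+(\lambda^2t)^{3/2}\big), \tag{3.3}$$

$$\Big(1-\frac1n\Big)\big[S_n(t)-S_n(0)\big]=\lambda^2\ell(t)+O\big(|\lambda|^{1-\eta}+(\lambda^2t)^{\min(n,3/2)}\big). \tag{3.4}$$

No assumption is made about the number of kinks in the cluster, or about how they bind or scatter.

Let $Q$ project on configurations whose span contains site $0$, and let $Q_0\le Q$ project on $s_0\ne0$. Counting translates gives $\ell=\|Q\Phi\|^2$ and $w=\|Q_0\Phi\|^2$.

Put $\Phi^L=\sum_{|x|\le L}\phi_x$. For $|x|>vt$, property (c) gives $\|Q\phi_x(t)\|=O((|x|-vt)^{-\infty})$. Also, $\langle\phi_x|\phi_y\rangle$ is independent of time and is $O(|x-y|^{-\infty})$. For $L\ge\max(1,2vt)$ we thus have

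$$\|Q(\Phi(t)-\Phi^L(t))\|=O(L^{-\infty}),\qquad \|\Phi^L(t)\|^2\le CL . \tag{3.5}$$

In particular $\ell(t)\le C(1+gt)$.

### 3.2 Restriction to the light cone

Choose

$$L=\lceil2vt+|\lambda|^{-1}\rceil,\qquad \xi^2=\lambda^2L\le C(\lambda^2t+|\lambda|).$$

Let $V^L_\lambda$ solve the differential equation in (2.8) with $K$ replaced by $K^L=\sum_{|x|\le L}K_x$, and set $\psi=e^{-it\tilde H}V^L_\lambda\Omega$.

The unitary $X=V_\lambda V_\lambda^{L\dagger}$ obeys

$$\partial_\lambda X=iX\sum_{|x|>L}V^L_\lambda K_xV_\lambda^{L\dagger}.$$

Conjugate this equation by $e^{-it\tilde H}$ or by $U_ge^{-it\tilde H}$. Since $vt\le L/2$, the term labelled $x$ can then be truncated to the sites $|j|>L/4$ on its own side of the cut, with error $O(|x|^{-\infty})$. In both cases the conjugated $X$ is within $O(L^{-\infty})$ of a product of two unitaries, supported on $j<-L/4$ and $j>L/4$.

This has two consequences. The Schmidt spectrum and the magnetisation of the physical state are those of $U_g\psi$, up to $O(L^{-\infty})$. Moreover, (2.9) gives

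$$\langle\psi|b_j|\psi\rangle\le C\lambda^2\qquad\text{for }|j|<L/4-1 . \tag{3.6}$$

Next we expand $\psi$. We have

$$\partial_\lambda^2V^L_\lambda\Omega=V^L_\lambda\big[i\partial_\lambda K^L-(K^L)^2\big]\Omega,\qquad \|\partial_\lambda K^L\|\le CL .$$

The norm $\|(K^L)^2\Omega\|^2$ is a sum of four-point functions of centred almost local operators in a product state. Each is $O(d^{-\infty})$, where $d$ is the largest distance of one point from the other three. At most $CL^2(1+d)^2$ quadruples have a given $d$. Hence $\|(K^L)^2\Omega\|\le CL$, and Taylor's formula gives

$$\psi=\Omega+\lambda\Phi^L(t)+O(\xi^2),\qquad \|\psi-\Omega\|\le C\xi . \tag{3.7}$$

Since $Q\Omega=0$, it follows from (3.5) that

$$\|Q\psi\|^2=\lambda^2\ell(t)+O(\xi^3),\qquad \|Q_0\psi\|^2=\lambda^2w(t)+O(\xi^3). \tag{3.8}$$

It remains to account for the dressing $U_g$. Take $R=\lceil|\lambda|^{-2\eta}\rceil$. By (3.6), $\psi$ is within $C|\lambda|\sqrt R\le C|\lambda|^{1-\eta}$ of

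$$\psi'=\frac{Z_R\psi}{\|Z_R\psi\|}=\sum_a\psi_a\otimes|a\cdots a\rangle_{[-R,R+1]}, \tag{3.9}$$

where $\psi_a$ lives on the remaining sites.

### 3.3 Magnetisation

The dressed magnetisation $U_g^\dagger(|0\rangle\langle0|-1/q)U_g$ is almost local at $0$. Its expectation value in $\Omega$ is the spontaneous magnetisation $m_g=1-1/q+O(g)$. By symmetry, its value in $\Omega^a$ for $a\neq0$ is $-m_g/(q-1)$.

Truncate this operator to $[-R+1,R]$ and evaluate it in (3.9). Terms with different $a$ do not mix, because they differ at site $-R$. Therefore

$$\frac{m(t)}{m_g}=1-\frac{q}{q-1}\|Q_0\psi\|^2+O(|\lambda|^{1-\eta}).$$

Inserting (3.8), taking the logarithm and subtracting the same formula at $t=0$ proves (3.3).

### 3.4 Rényi entropies

For a unit vector $\varphi$ with reduced density matrix $\rho_\varphi$, let $\mathcal P(\varphi)=(\operatorname{Tr}\rho_\varphi^n)^{1/n}$, so that $(1-1/n)S_n=-\log\mathcal P$. The Schatten $n$-norm is bounded by the trace norm, which gives

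$$|\mathcal P(\varphi)-\mathcal P(\varphi')|\le2\|\varphi-\varphi'\| .$$

The reduced density matrices of $\psi'$ and $Y_R\psi'$ are both direct sums over $a$, because $a$ is recorded on each side of the cut, at sites $-R$ and $R+1$. In block $a$, the effect of $Y_R$ is to tensor with the reduced state of $Y_R|a\cdots a\rangle$. The spectrum of that state is independent of $a$ by symmetry. Hence

$$\mathcal P(Y_R\psi')=\mathcal P(Y_R\Omega)\,\mathcal P(\psi').$$

Both factors are bounded away from zero, by (2.5) and (3.7). We obtain

$$\Big(1-\frac1n\Big)S_n(t)=-\log\mathcal P(Y\Omega)-\log\mathcal P(\psi)+O(|\lambda|^{1-\eta}), \tag{3.10}$$

where the first term does not depend on time.

Let $p$ be the largest Schmidt weight of $\psi$. Then $\sqrt{1-p}$ is the distance of $\psi$ from the set of unnormalised product vectors, so $1-p\le C\xi^2$. From $p^n\le\operatorname{Tr}\rho_\psi^n\le p^n+(1-p)^n$ we get

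$$-\log\mathcal P(\psi)=1-p+O\big(\xi^{2\min(n,2)}\big). \tag{3.11}$$

To compute $p$, let $Q'$ project on configurations with non-zero colours on both sides of the cut. Write

$$\psi=\gamma\,\Omega_L\otimes\Omega_R+u\otimes\Omega_R+\Omega_L\otimes u'+Q'\psi ,$$

with $u\perp\Omega_L$ and $u'\perp\Omega_R$. By (3.7), $\|u\|,\|u'\|\le C\xi$ and $|\gamma|\ge1/2$. The product vector $\gamma(\Omega_L+u/\gamma)\otimes(\Omega_R+u'/\gamma)$ differs from $\psi$ by $Q'\psi-u\otimes u'/\gamma$. Thus

$$\sqrt{1-p}\le\|Q'\psi\|+C\xi^2 .$$

Conversely, the product vector $\varphi$ closest to $\psi$ is within $C\xi$ of $\Omega$. It therefore has the product form just used, with other vectors $u,u'$ of norm $O(\xi)$, and $\|Q'\varphi\|\le C\xi^2$. Thus

$$\|Q'\psi\|\le\sqrt{1-p}+C\xi^2 .$$

Together these give $1-p=\|Q'\psi\|^2+O(\xi^3)$. Finally $0\le Q-Q'\le b_0$, so (3.6) and (3.8) yield

$$1-p=\lambda^2\ell(t)+O(\lambda^2+\xi^3).$$

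With (3.10) and (3.11), and after subtracting the value at $t=0$, this proves (3.4).

## 4 The rates and their ratios

Choose $\eta<\alpha-1$. The errors in (3.3) and (3.4) are then $o(\lambda^2t)$ in the small quench limit, so

$$\Big(1-\frac1q\Big)\frac{\Gamma}{\lambda^2}-\frac{w(t)}{t}\to0,\qquad \Big(1-\frac1n\Big)\frac{\Gamma_n}{\lambda^2}-\frac{\ell(t)}{t}\to0 . \tag{4.1}$$

We now study the two lengths at large $t$ and fixed small $g$. In this section $o(1)$ denotes a quantity that vanishes as $g\to0$.

### 4.1 Production and propagation of kinks

Let $\Phi_\nu$ be the $\nu$-kink part of $\Phi(0)$. We regard it as a vector in the $\ell^2$ space of translation classes, that is, at zero total momentum. Appendix A shows that

$$\Phi_2=\frac1{2q}\sum_{a\ne0}|0a0\rangle+O(g),\qquad \Phi_4=\frac{5g^2}{48q^3}\sum_{\substack{a_i\ne0\\ a_1\ne a_2\ne a_3}}|0a_1a_2a_30\rangle+O(g^3), \tag{4.2}$$

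and that $\|\Phi_{\ge\nu}\|=O(g^{\nu-2})$ for $\nu=3,4,5$.

For these $\nu$, the projector $\Pi_{\ge\nu}$ commutes with $\tilde H$ and with $Q$. Also,

$$\frac{\|\Pi_{\ge\nu}\Phi^L\|^2}{2L+1}\;\longrightarrow\;\sum_x\langle\phi_0|\Pi_{\ge\nu}|\phi_x\rangle=\|\Phi_{\ge\nu}\|^2\qquad(L\to\infty).$$

Applying (3.5) with $L=\lceil2vt\rceil$ bounds the contribution $\ell_{\geq\nu}$ of $\nu$ or more kinks:

$$\limsup_{t\to\infty}\frac{\ell_{\ge\nu}(t)}{t}\le4v\|\Phi_{\ge\nu}\|^2=O(g^{2\nu-3}),\qquad \nu=3,4,5. \tag{4.3}$$

For $\nu\le4$ the evolution closes within the $\nu$-kink sector. With $T=gt$,

$$\Phi_\nu(t)=e^{-i\nu t}e^{-iTB_\nu}\Phi_\nu,\qquad B_\nu=\Pi_\nu\sum_j\beta_j=-\frac{A}{q}+O(g). \tag{4.4}$$

Here $A$ has matrix element $1$ between $\nu$-kink configurations that differ at exactly one site. Its moves are kink hops and recolourings of domains of length one. Appendix B shows that the $O(g)$ remainder has a rapidly decaying kernel, and that a single kink has a smooth dispersion relation $\epsilon_g(k)=-(2/q)\cos k+O(g)$.

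We call a *packet* a sequence of domain colours together with a smooth function $\chi(k_1,\dots,k_\nu)$ on $\sum k_i=0$, compactly supported in the region $\sin k_1<\dots<\sin k_\nu$. For each packet and all sufficiently small $g$, Appendix B constructs an outgoing state $\mathcal W_g\chi$ with

$$\|\mathcal W_g\chi\|=\|\chi\|,\qquad \lim_{g\to0}\mathcal W_g\chi=\mathcal W_0\chi . \tag{4.5}$$

As $T\to\infty$, the state $e^{-iTB_\nu}\mathcal W_g\chi$ has the prescribed colours. Its domain lengths $r_i$, divided by $T$, converge in distribution to $\epsilon_g'(k_{i+1})-\epsilon_g'(k_i)$ with weight $|\chi|^2$. We do not need these states to be complete.

### 4.2 Kink pairs and the leading rates

Two kinks enclose one domain, whose length $r$ contributes equally to $\ell$ and $w$. On colour-symmetric wave functions,

$$(Au)(r)=2u(r+1)+2u(r-1)+2\mu\,\delta_{r,1}u(1),\qquad u(0)=0,\qquad \mu=\frac{q-2}{2}.$$

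For $q=3$, the two-kink problem at this order was considered in [21]. A complete set of eigenfunctions consists of

$$\sqrt{\frac2\pi}\;\frac{\sin kr-\mu\sin k(r-1)}{|1-\mu e^{ik}|},\qquad 0<k<\pi,$$

with eigenvalue $4\cos k$, together with the isolated bound state $\mu^{-r}$ when $\mu>1$.

At $g=0$, the vector $\Phi_2$ is supported at $r=1$ and has squared norm $(q-1)/4q^2$. Its continuum part separates with relative velocity $(4/q)\sin k$. Hence

$$\lim_{T\to\infty}\frac{\langle r\rangle}{T}=\frac{2(q-1)}{\pi q^3}\,I_q,\qquad I_q=\int_0^\pi\frac{\sin^3k\;dk}{1-2\mu\cos k+\mu^2}. \tag{4.6}$$

The substitution $x=\cos k$ gives

$$I_q=\frac{1+\mu^2}{2\mu^2}-\frac{(1-\mu^2)^2}{4\mu^3}\log\left|\frac{1+\mu}{1-\mu}\right|,$$

with $I_2=4/3$, $I_3=\frac52-\frac98\log3$ and $I_4=1$.

We need (4.6) with $T\to\infty$ taken before $g\to0$. Since $[B_2,r]$ is bounded, $\langle r^2\rangle\le C(1+T)^2$. Replacing $r/T$ by $\min(r/T,\Lambda)$ therefore changes its mean by at most $C/\Lambda$ at large $T$.

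Given $\delta>0$, approximate $\Phi_2$ at $g=0$, within $\delta$, by $\mathcal W_0\chi$ plus its bound state component, for some packet $\chi$. An isolated simple eigenvalue persists for small $g$, with a continuous eigenvector. By (4.5), $\Phi_2$ at small $g$ is then within $2\delta$ of $\mathcal W_g\chi$ plus an eigenvector of $B_2$. The eigenvector does not contribute to $\min(r/T,\Lambda)$ as $T\to\infty$. The outgoing state contributes its relative velocity.

The upper and lower limits of $\langle r\rangle/T$ thus differ from (4.6) by at most $C/\Lambda+C\Lambda\delta+o(1)$. Here $\Lambda$ is arbitrarily large and $\delta$ arbitrarily small. Three or more kinks contribute only $O(g^3)$ to $\ell/t$, by (4.3). Every limit point of $w(t)/t$ and of $\ell(t)/t$ is therefore

$$\frac{2(q-1)I_q}{\pi q^3}\,g\,\big(1+o(1)\big). \tag{4.7}$$

By (4.1), the rates in the small quench limit are

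$$\Gamma=\frac{2I_q}{\pi q^2}\,g\lambda^2\,\big(1+o(1)\big),\qquad \Gamma_n=\frac{n}{n-1}\,\frac{2(q-1)I_q}{\pi q^3}\,g\lambda^2\,\big(1+o(1)\big). \tag{4.8}$$

For $q=2$ this gives $\Gamma\simeq2g\lambda^2/3\pi$. It agrees with the exact result of [3], in whose normalisation (2.1) corresponds to $J=1/2$.

Since (4.7) is strictly positive at each sufficiently small $g>0$, we may divide the relations (4.1). At any such fixed $g$,

$$\frac{\Gamma_n}{\Gamma_{n'}}\to\frac{1-1/n'}{1-1/n},\qquad \frac{\Gamma_n}{\Gamma}-\frac{1-1/q}{1-1/n}\,\frac{\ell(t)}{w(t)}\to0 . \tag{4.9}$$

The first ratio has no correction in $g$. The second identifies the limit points of $\Delta$ in (1.3) with those of $(\ell-w)/w$, which are non-negative.

### 4.3 Four kinks and the size of the correction

The difference $\ell-w$ counts sites of colour $0$ inside the span. A cut through such a site splits the cluster and produces entanglement, while the magnetisation there is unchanged.

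Two or three kinks cannot enclose a domain of colour $0$. Four kinks can do so only in their middle domain, of length $r_2$. Four of the hops in $A$ change $r_2$, each by one unit, so $\|[B_4,r_2]\|\le4/q+O(g)$. From (4.2),

$$\|\Phi_4\|^2=(q-1)(q-2)^2\Big(\frac{5g^2}{48q^3}\Big)^2+O(g^5).$$

Using (4.3) for five or more kinks, we find

$$\limsup_{t\to\infty}\frac{\ell(t)-w(t)}{t}\le\frac{4g}{q}\|\Phi_4\|^2+O(g^6).$$

Dividing by (4.7) shows that every limit point of $\Delta$ obeys

$$0\le\Delta\le\left[\frac{25\pi\,(q-2)^2}{1152\,q^4I_q}+o(1)\right]g^4 . \tag{4.10}$$

For $q=3$ the coefficient is approximately $6.66\times10^{-4}$. This proves (1.3) and the upper bound in (1.4).

### 4.4 Failure of the universal ratio for the 3-state chain

For $q=3$, the leading term of $\Phi_4$ is proportional to

$$u_0=|01210\rangle+|02120\rangle .$$

A single move of $A$ turns $01210$ into $01010$, which contains an enclosed domain of colour $0$. This does not yet show that such a domain survives and grows, since the amplitudes for doing so could cancel. Appendix C excludes this by constructing a packet $\chi$, independent of $g$ and with domain colours $(1,0,1)$, such that

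$$\langle u_0,\mathcal W_0\chi\rangle\ne0 . \tag{4.11}$$

By (4.2) and (4.5), $|\langle\Phi_4,\mathcal W_g\chi\rangle|\ge cg^2$ for small $g$. As $T\to\infty$, the state $e^{-iTB_4}\mathcal W_g\chi$ concentrates on configurations with middle colour $0$ and $r_2\ge cT$. By unitarity and the Cauchy–Schwarz inequality, $\Phi_4(t)$ has weight at least $cg^4$ on these configurations at all large $T$. Hence

$$\liminf_{t\to\infty}\frac{\ell(t)-w(t)}{t}\ge cg^5 .$$

Dividing by (4.7) proves the lower bound in (1.4).

## 5 Small longitudinal quenches

Ref. [6] also predicts the first ratio in (1.3) for quenches in the paramagnetic phase in which a term $-h\sum_j|0\rangle\langle0|_j$ is switched on. The entropy derivation of Section 3 applies to these quenches at sufficiently large $g$.

Divide the Hamiltonian by $g$. Its unperturbed part is then $\sum_jb_j$, where $b_j$ now projects site $j$ on the orthogonal complement of the uniform superposition of colours. The perturbation has strengths $1/g$ and $h/g$, so (a)–(c) apply. Construct $U$ by flowing first in $1/g$ and then in $h$.

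There is now a single product vacuum. The sum (3.9) has one term, and the span is that of the excited sites. With these replacements, Sections 2.3, 3.1, 3.2 and 3.4 hold with $|\lambda|=|h|$ and constants uniform in small $h$. Since $\ell(t)$ is independent of $n$, it cancels between two Rényi indices:

$$\Big(1-\frac1n\Big)\Gamma_n-\Big(1-\frac1{n'}\Big)\Gamma_{n'}=o(h^2) \tag{5.1}$$

in the small quench limit. This proves the predicted ratio whenever $\Gamma_n/h^2$ stays bounded away from zero. We have not established that last condition in the paramagnetic phase.

## 6 Conclusions

After a small quench, Rényi entropies and magnetisation measure two different properties of a cluster of kinks. The entropies measure its span $\ell$, and the magnetisation measures the number $w$ of sites whose colour it has changed. In the small quench limit,

$$\frac{\Gamma_n}{\Gamma}\simeq\frac{1-1/q}{1-1/n}\,\frac{\ell(t)}{w(t)} .$$

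The dependence on $n$ proposed in [6] is therefore exact, and it extends to all real $n>1$. The full ratio (1.2) is a lower bound. It is attained when domains of the original colour make no contribution to the linear growth of the span, as for the kink pairs of the Ising chain.

In the 3-state chain such domains do contribute, and the ratio exceeds (1.2) by a relative amount of order exactly $g^4$. Reducing the quench does not remove the excess, because two-kink and four-kink clusters are both produced with probability proportional to $\lambda^2$. The coefficient in (4.10) is far below the two-decimal precision of the Potts ratios reported in [6], although the fields used there need not lie in the range of our proof.

Several questions remain open. We have not estimated how small $g$ must be, or proved that the excess is strictly positive for $q\ge4$. Our bounds hold for all limit points of $\ell(t)/t$ and $w(t)/t$, but we have not shown that these quantities converge. Finally, our results do not cover times of order $\lambda^{-2}$ or longer. There, different clusters collide, and diffusion may eventually make the Rényi growth sub-ballistic [22].

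## A Details of the multi-kink amplitudes

On a finite chain, $\Phi(0)$ is $U_g^\dagger\partial_g\Omega_g$ with its vacuum component removed, where $\Omega_g=U_g\Omega$. Hence

$$\Pi_{\ge\nu}\Phi(0)=U_g^\dagger\,\Pi_{\ge\nu}(g)\,\partial_g\Omega_g,\qquad 1\le\nu\le5,$$

and similarly for the individual bands $\nu\le4$. Since $U_0=1$, the leading Taylor coefficient is that of $\Pi_{\ge\nu}(g)\partial_g\Omega_g$. It does not depend on the normalisation of $\Omega_g$.

By (c), the Taylor coefficients of each amplitude converge in the thermodynamic limit, and $\Phi(0)$ is smooth in $g$ in the $\ell^2$ norm over translation classes. It therefore suffices to compute coefficients on a finite chain. First order perturbation theory gives $\Phi_2$ in (4.2).

For the higher terms, introduce site-dependent fields $g\theta_j$. Suppose that only a given set of the $\theta_j$ is non-zero. Its maximal runs of consecutive sites act on disjoint sets of bond variables. The ground state then factorises, and each term of its derivative excites only one run.

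A run of $r$ sites touches $r+1$ bonds, so it has no band above $r+1$. Every monomial in $\Pi_{\ge\nu}(g)\partial_g\Omega_g$ must therefore contain $\nu-1$ consecutive $\theta_j$. This proves $\|\Phi_{\ge\nu}\|=O(g^{\nu-2})$.

For $\nu=4$ the leading monomial is $g^2\theta_1\theta_2\theta_3$, up to translation. Each of the three sites is flipped exactly once, and the result must have four kinks. It is therefore one of the configurations in (4.2).

Fix that configuration and label the intermediate states by their flipped sites. Each flip has matrix element $-e$, where $e=g/q$. The ground state amplitude of a set is $e/N$ times the sum of the amplitudes of its subsets with one site fewer. This gives:

| flipped sites | $N$ | ground state amplitude | its $e$-derivative |
|---|---|---|---|
| $1$, $2$ or $3$ | 2 | $e/2$ | $1/2$ |
| $12$ or $23$ | 3 | $e^2/3$ | $2e/3$ |
| $13$ | 4 | $e^2/4$ | $e/2$ |
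| $123$ | 4 | $11e^3/48$ | $11e^2/16$ |

To project on band 4, take the residue at $z=4$ of $\langle123|(z-H)^{-1}|\partial_e\Omega_g\rangle$. Summing over the orders of the remaining flips, this matrix element is $e^2$ times

$$\frac{11}{16(z-4)}-\frac{4}{3(z-4)(z-3)}-\frac{1}{2(z-4)^2}+\frac{2}{(z-4)(z-3)(z-2)}+\frac{1}{(z-4)^2(z-2)} .$$

The residue is $\frac{11}{16}-\frac43+0+1-\frac14=\frac5{48}$. Since $\partial_g=q^{-1}\partial_e$, this proves (4.2).

## B Outgoing kink states

Differentiating $U_g^\dagger HU_g$ at $g=0$ gives $-\sum_jP_j+i[N,D]$. The commutator vanishes within a sector of fixed $N$, so $B_\nu=-A/q$ at $g=0$.

Label configurations by their kink positions $x_1<\dots<x_\nu$ and their colours, and write $|x-x'|=\max_i|x_i-x_i'|$. If $x\neq x'$, the kink patterns differ on two bonds at least $|x-x'|$ apart. In addition, $\beta_j$ applied to a configuration is $O(r^{-\infty})$ when the nearest kink is at distance $r$ from $j$. Summing over $j$ gives

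$$\langle x'|B_\nu|x\rangle=O(|x-x'|^{-\infty}). \tag{B.1}$$

The same bound holds for $\partial_gB_\nu$. Thus $B_\nu$ is bounded, commutes with summation over translates, and acts at zero momentum as stated in (4.4).

For a single kink, $B_1$ is a convolution with a smooth symbol $\epsilon_g(k)$, which is independent of the two colours by symmetry. This symbol tends to $-(2/q)\cos k$, with all its derivatives, as $g\to0$.

Let $B^0=\sum_i\epsilon_g(k_i)$ act on functions on $\mathbb Z^\nu$. Let $\mathcal J$ restrict such a function to ordered positions and attach a fixed colour sequence. Put $d(x)=\max\{0,\min_i(x_{i+1}-x_i)\}$.

Terms $\beta_j$ farther than $d/4$ from every kink contribute $O(d^{-\infty})$ in total. Each remaining term can be truncated to radius $d/4$ with the same error. It then sees only one kink, and acts as it does in the one-kink sector. The kernel of $B_\nu\mathcal J-\mathcal JB^0$ is therefore $O(d(x)^{-\infty})$. Taking the geometric mean with (B.1) gives

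$$\langle x'|B_\nu\mathcal J-\mathcal JB^0|x\rangle=O(d(x)^{-\infty})\;O(|x-x'|^{-\infty}), \tag{B.2}$$

which can be summed over translates.

We now use Cook's method [23], as in the scattering theory of [14]. On the support of a packet, the velocities $\epsilon_g'(k_i)$ are strictly ordered, uniformly for small $g$. By non-stationary phase, the part of $e^{-iTB^0}\chi$ with $d(x)<cT$ has norm $O(T^{-\infty})$. Here the constants depend on $\chi$. By (B.2), the integral in

$$\mathcal W_g\chi=\lim_{T\to\infty}e^{iTB_\nu}\mathcal Je^{-iTB^0}\chi=\mathcal J\chi+i\int_0^\infty e^{iTB_\nu}(B_\nu\mathcal J-\mathcal JB^0)e^{-iTB^0}\chi\;dT$$

converges uniformly for small $g$. Dominated convergence gives continuity at $g=0$. The norm, the asymptotic colours and the velocity distribution are those of the free packet. Finally, the integrand tends to zero, which gives the intertwining relation $B_\nu\mathcal W_g\chi=\mathcal W_gB^0\chi$.

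## C Production of an enclosed domain

We prove (4.11). Imaginary time evolution selects the slow part of $u_0$, and positivity ensures that a finite fraction of it has colours $(1,0,1)$. We then show that slow kinks keep their colours in real time.

### C.1 The four-kink operator

We work at zero total momentum, with $q=3$ and $\nu=4$. Write $A=A_0+M$, where $A_0$ contains the hops and $M$ the recolourings. Let $\Theta$ be the number of domains of length one.

Both $A_0$ and $M$ are symmetric with non-negative entries. Each domain of length one blocks two of the eight hops, so the row sums of $A_0$ are $8-2\Theta$. Such a domain has at most one alternative colour, so the row sums of $M$ are at most $\Theta$.

Set $G=8-A$ and $G_0=8-A_0$. The row sums imply $G_0\ge2\Theta$ and

$$|\langle u,Mu'\rangle|\le\|\Theta^{1/2}u\|\,\|\Theta^{1/2}u'\|,\qquad G\ge\tfrac12G_0\ge\Theta . \tag{C.1}$$

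For each colour sequence, $G_0$ describes free fermions. It is diagonalised by

$$\hat u(k)=\sum_{[x]}\det\big(e^{-ik_ix_j}\big)\,u(x)$$

on the three-dimensional torus $\sum_ik_i=0$. Its eigenvalue $E(k)=\sum_i(2-2\cos k_i)$ lies between $c|k|^2$ and $|k|^2$.

The determinant divided by $\prod_{i<j}(e^{-ik_i}-e^{-ik_j})$ is, up to a sign, a character of $U(4)$. A character is bounded by its dimension, which here is $\prod_{i<j}(x_j-x_i)/12$. Hence

$$|\hat u(k)|\le C|k|^6\sum_{[x]}|u(x)|\prod_{i<j}(x_j-x_i). \tag{C.2}$$

### C.2 Decay in imaginary time

Let $u_\tau=e^{-\tau G}u_0$, which has non-negative entries. We show that, for $\tau\ge1$,

$$\|u_\tau\|\le C\tau^{-15/4},\qquad \|G^{1/2}u_\tau\|\le C\tau^{-17/4}. \tag{C.3}$$

Consider the colour-independent function

$$F(x)=\prod_{i<j}\big(x_j-x_i+4(j-i)\big).$$

It is a Vandermonde polynomial in the variables $x_i+4i$. Its discrete Laplacian is antisymmetric in these variables and of lower degree, and so vanishes. The sum of $F$ over all eight hops, allowed or blocked, therefore equals $8F$.

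On ordered positions every factor of $F$ is at least $5$, and a hop changes three factors by one unit. The value of $F$ after a blocked hop is thus at least $(4/5)^3F>F/2$. It follows that $A_0F\le(8-\Theta)F$ pointwise, and hence $AF\le8F$.

Consequently $\sum Fu_\tau$ does not increase with $\tau$. By (C.2), $|\hat u_\tau(k)|\le C|k|^6$ uniformly in $\tau$.

We conclude with Nash's argument [24]. Put $\mathcal E(\tau)=\|u_\tau\|^2$, so that $-\mathcal E'\ge\langle u_\tau,G_0u_\tau\rangle$ by (C.1). Splitting the momentum integral at $|k|=\kappa$ gives

$$\mathcal E\le C\kappa^{15}-C\kappa^{-2}\mathcal E' .$$

Choosing $C\kappa^{15}=\mathcal E/2$ yields $-\mathcal E'\ge c\,\mathcal E^{17/15}$, and so $\mathcal E\le C\tau^{-15/2}$. The second bound in (C.3) follows from $\|G^{1/2}e^{-\tau G/2}\|\le C\tau^{-1/2}$.

### C.3 A slow free state with colours $(1,0,1)$

Let $y_\tau=e^{-\tau G_0}|01010\rangle$. Entry by entry,

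$$e^{-G}u_0\ge e^{-8}Au_0\ge e^{-8}|01010\rangle,\qquad e^{-\tau G}\ge e^{-\tau G_0}\ge0 .$$

Therefore $\langle u_{\tau+1},y_\tau\rangle\ge e^{-8}\|y_\tau\|^2$.

In the variable $p=\sqrt\tau\,k$, the function $\tau^3\hat y_\tau$ is bounded by $C|p|^6e^{-c|p|^2}$. It converges locally, with all derivatives, to a non-zero multiple of $\prod_{i<j}(p_i-p_j)\,e^{-|p|^2}$. In particular $\|y_\tau\|^2\ge c\tau^{-15/2}$ for large $\tau$.

Define $\tilde y_\tau$ by multiplying $\hat y_\tau$ by a smooth symmetric cutoff $\zeta(p)$, compactly supported away from the planes $p_i=p_j$. We can choose $\zeta$, independently of $\tau$, so that $\tau^{15/4}\|y_\tau-\tilde y_\tau\|$ is as small as we like for large $\tau$. The first bound in (C.3) then gives

$$|\langle u_{\tau+1},\tilde y_\tau\rangle|\ge c\,\tau^{-15/2}. \tag{C.4}$$

### C.4 Slow kinks keep their colours

We claim that

$$\|\Theta^{1/2}e^{-iTG_0}\tilde y_\tau\|\le C\tau^{-9/2}(1+T/\tau)^{-2}. \tag{C.5}$$

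Consider the contact $x_2=x_1+1$; the other two are treated identically. Use the coordinates $k_-=(k_2-k_1)/2$, $k_3$ and $k_4$. By Plancherel's theorem in $k_3,k_4$, the squared norm on this contact plane is at most

$$C\int dk_3\,dk_4\,\left|\int dk_-\;e^{ik_-}\,e^{-iTE(k)}\,\zeta(\sqrt\tau k)\,\hat y_\tau(k)\right|^2 .$$

By antisymmetry, $e^{ik_-}$ can be replaced by $i\sin k_-=O(\tau^{-1/2})$. The amplitude $\hat y_\tau$ is $O(\tau^{-3})$, and each momentum ranges over an interval of length $O(\tau^{-1/2})$.

In the variables $p$, the phase is $(T/\tau)\,\tau E(p/\sqrt\tau)$, and $\tau E(p/\sqrt\tau)\to|p|^2$ with all derivatives. Its derivative in the direction $p_2-p_1$ is bounded away from zero on the support of $\zeta$. Two integrations by parts bound the inner integral by $C\tau^{-4}(1+T/\tau)^{-2}$. The outer integral covers an area $O(\tau^{-1})$, which proves (C.5).

Let $\chi'$ be the part of $\zeta\hat y_\tau$ with $k_1<k_2<k_3<k_4$. For large $\tau$ it is a packet with colours $(1,0,1)$. The parts with other momentum orderings leave the region of ordered positions as $T\to\infty$. Since $B_4=(G-8)/3$ at $g=0$, we have

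$$\mathcal W_0\chi'=\lim_{T\to\infty}e^{iTG}e^{-iTG_0}\tilde y_\tau=\tilde y_\tau-i\int_0^\infty e^{iTG}Me^{-iTG_0}\tilde y_\tau\,dT .$$

By (C.1), $\|\Theta^{1/2}e^{-iTG}u\|\le\|G^{1/2}u\|$ for every $T$. Combining this with (C.1), (C.3) and (C.5) gives

$$|\langle u_{\tau+1},\mathcal W_0\chi'-\tilde y_\tau\rangle|\le\|G^{1/2}u_{\tau+1}\|\int_0^\infty\|\Theta^{1/2}e^{-iTG_0}\tilde y_\tau\|\,dT\le C\tau^{-17/4}\,\tau^{-7/2}=C\tau^{-31/4}.$$

This is smaller than (C.4) by a factor of order $\tau^{-1/4}$. We can therefore fix $\tau$ so large that $\langle u_{\tau+1},\mathcal W_0\chi'\rangle\ne0$. By the intertwining relation, the packet $\chi=e^{-(\tau+1)E}\chi'$ satisfies

$$\langle u_0,\mathcal W_0\chi\rangle=\langle u_{\tau+1},\mathcal W_0\chi'\rangle\ne0 ,$$

which is (4.11).

## References

[1] P. Calabrese and J. Cardy, J. Stat. Mech. P04010 (2005); Phys. Rev. Lett. **96**, 136801 (2006).

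[2] M. Fagotti and P. Calabrese, Phys. Rev. A **78**, 010306 (2008).

[3] P. Calabrese, F. H. L. Essler and M. Fagotti, J. Stat. Mech. P07016 (2012).

[4] D. Schuricht and F. H. L. Essler, J. Stat. Mech. P04017 (2012), arXiv:1203.5080.

[5] O. A. Castro-Alvaredo, M. Lencsés, I. M. Szécsényi and J. Viti, JHEP **12**, 079 (2019), arXiv:1907.11735.

[6] M. Lencsés, O. Pomponio and G. Takács, *Relaxation and entropy generation after quenching quantum spin chains*, SciPost Phys. **9**, 011 (2020), arXiv:2004.09550.

[7] B. Bertini, D. Schuricht and F. H. L. Essler, *Quantum quench in the sine-Gordon model*, arXiv:1405.4813.

[8] E. Di Salvo and D. Schuricht, *Relaxation dynamics of integrable field theories after a global quantum quench*, arXiv:2410.00682.

[9] E. Di Salvo, J. De Nardis and D. Schuricht, *Dynamics of entanglement entropy after a global quantum quench in integrable field theories*, arXiv:2612.02423.

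[10] B. Bertini, K. Klobas, V. Alba, G. Lagnese and P. Calabrese, Phys. Rev. X **12**, 031016 (2022), arXiv:2203.17264.

[11] A. Bastianello and M. Collura, *Entanglement spreading and quasiparticle picture beyond the pair structure*, SciPost Phys. **8**, 045 (2020), arXiv:2001.01671.

[12] S. Sachdev and A. P. Young, Phys. Rev. Lett. **78**, 2220 (1997).

[13] Á. Rapp and G. Zaránd, Phys. Rev. B **74**, 014433 (2006).

[14] D. A. Yarotsky, J. Math. Phys. **45**, 2134 (2004); *Quasi-particles in weak perturbations of non-interacting quantum lattice systems*, arXiv:math-ph/0411042. Statement (a) is Theorem 1 of the latter.

[15] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).

[16] S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Commun. Math. Phys. **309**, 835 (2012), arXiv:1102.0842.

[17] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

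[18] B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019), arXiv:1810.02428.

[19] S. Bachmann, W. De Roeck and M. Fraas, Commun. Math. Phys. **361**, 997 (2018), arXiv:1705.02838.

[20] M. B. Hastings, Phys. Rev. B **73**, 085115 (2006); A. Kitaev, Ann. Phys. **321**, 2 (2006), Appendix D.

[21] Á. Rapp, P. Schmitteckert, G. Takács and G. Zaránd, New J. Phys. **15**, 013058 (2013).

[22] T. Rakovszky, F. Pollmann and C. W. von Keyserlingk, Phys. Rev. Lett. **122**, 250602 (2019).

[23] M. Reed and B. Simon, *Methods of Modern Mathematical Physics III: Scattering Theory*, Academic Press (1979), Section XI.3.

[24] J. Nash, Amer. J. Math. **80**, 931 (1958).
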